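\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\title[A short proof of endoscopic transfer]
{A short proof of endoscopic transfer in large residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This article gives a short proof of the theorem of Gordon and Hales
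  that smooth functions have endoscopic transfers when the residual
  characteristic is large.  A supposed counterexample is carried to
  characteristic zero by a back-and-forth argument in three moves.
  The argument takes place on the whole group.  It needs no motivic
  integration, no Shalika expansion, and no descent in positive
  characteristic.
\end{abstract}

\maketitle

Gordon and Hales \cite{GH} deduced the endoscopic transfer of smooth
functions over local fields of large positive characteristic from the
corresponding theorem in characteristic zero.  This article shortens
the deduction.  Besides the theorem in characteristic zero and the
standard theory of reductive groups over local fields, it rests on two
general results: Pas's elimination of quantifiers \cite{Pas}, and the
Borel--Serre finiteness theorem for rational orbits \cite{SeG}.

Following \cite{GH}, we speak of {\it matching} when functions on a
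group are compared with functions on an endoscopic group, and of {\it
transfer principles} when one field is compared with another.  As in
that article, we obtain no explicit bound on the residual
characteristic.

\section{Statement of results}

All local fields $F$ are nonarchimedean.  The residue field is $k$, of
characteristic $p$ and cardinality $q$.  Fix a based root datum $\Psi$
and a finite group $\Sigma$ of automorphisms of $\Psi$.  A connected
reductive group $G$ over $F$ has {\it type} $(\Psi,\Sigma)$ if its
based root datum is identified with $\Psi$ in such a way that the
Galois group acts through $\Sigma$.

Let $(H,\cH,s)$ be an endoscopic datum for $G$, with $\cH$ regarded as
a subgroup of ${}^LG=\hat G\rtimes W_F$.  By a {\it $z$-pair} we mean
a central extension $H_1$ of $H$ by an induced torus $Z_1$, together
with an $L$-embedding $\xi_1:\cH\to{}^LH_1$ that extends $\hat
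H\to\hat H_1$.  These data give a transfer factor
$\Delta(\gamma_1,\gamma)$, defined up to a scalar, and a character
$\theta$ of $Z_1(F)$ with
$\Delta(z\gamma_1,\gamma)=\theta(z)\Delta(\gamma_1,\gamma)$.  See
\cite[\S\S3, 4.4]{LS}, and \cite[\S6]{Di} for the same construction in
positive characteristic.  For $f\in C_c^\infty(G(F))$ and strongly
$G$-regular $\gamma_1\in H_1(F)$, put
\[
\Phi(\gamma_1,f)=\sum_\gamma\Delta(\gamma_1,\gamma)\,O(\gamma,f),
\]
where $\gamma$ runs over the conjugacy classes in $G(F)$ that are
related to $\gamma_1$.  Let $C_c^\infty(H_1(F),\theta)$ be the space of
locally constant functions that transform by $\theta$ under $Z_1(F)$
and have compact support modulo $Z_1(F)$.  A {\it match} of $f$ is a
function $f_1$ in this space such that
\[
SO(\gamma_1,f_1)=\Phi(\gamma_1,f)
\]
for all strongly $G$-regular $\gamma_1$.  The identity then extends by
continuity to $G$-regular elements \cite[\S4.3]{LS}.  The following
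theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}[endoscopic matching]\label{thm:main}
  Given $(\Psi,\Sigma)$, there is an integer $m$ with the following
  property.  Let $F$ be a local field with $p\ge m$, and let $G$ be a
  group of type $(\Psi,\Sigma)$ over $F$.  Then for every endoscopic
  datum and every $z$-pair, each $f\in C_c^\infty(G(F))$ has a match.
\end{theorem}

The fibers of a definable reductive group in the sense of \cite{GH}
all have the same type.  Thus Theorem~\ref{thm:main} contains the main
result \cite[Theorem~6]{GH}.  Our starting point, like theirs, is the
following theorem \cite{LSd,W1,W2,Ngo}.

\begin{theorem}[Langlands--Shelstad, Waldspurger, Ng\^o]\label{thm:zero}
  Let $G$ be a connected reductive group over a finite extension $F$
  of $\Q_p$.  For every endoscopic datum and every $z$-pair, each
  $f\in C_c^\infty(G(F))$ has a match.
\end{theorem}

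The proof in \cite{GH} first adapts Langlands--Shelstad descent to
positive characteristic, in order to work near the identity, where the
transfer factor is a motivic function.  It then constructs motivic
Shalika germs from Barbasch--Moy pairs and measures on unipotent
classes.  Finally, it applies a transfer principle for linear
dependence \cite{CGH} to a product over the forms of $G$.  More
recently, Bartling and Ito \cite{BI} have used close fields to prove
the fundamental lemma in every positive characteristic.  In the
fundamental lemma the matching function is given in advance.  Here it
has to be found.

Three observations replace the three steps of \cite{GH}.
\begin{enumerate}
\item The transfer factor does not have to be motivic.  Two fields
  with the same residue field have the same tame Weil group and the
  same tame characters.  This allows their transfer factors to be
  compared on the whole group (Theorem~\ref{thm:factor}).
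\item Over a small neighborhood of any point of the adjoint quotient,
  a match can be assembled from a bounded number of coset functions.
  This requires only a bound on the number of conjugacy classes in a
  fiber (Lemmas~\ref{lem:germ} and~\ref{lem:finite}).
\item A bounded number of field elements can be copied from one field
  to the other without disturbing orbital integrals
  (Lemma~\ref{lem:copy} and Theorem~\ref{thm:orbital}).  Integers and
  complex coefficients are left as they are.
\end{enumerate}

\section{Review of tame endoscopic data}\label{sec:review}

We say that an object attached to a local field is {\it determined by}
certain data if it is the same for any two local fields, of whatever
characteristic, that share those data.

\subsection{Field extensions}\label{sec:ext}

Each local field comes with a uniformizer $\varpi$, a compatible
system of roots $\varpi^{1/r}$ for $p\nmid r$, and an identification
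of the residue field of its separable closure with $\bar k$.  The {\it
leading term} of $y\in F^\times$ is
\[
\rv(y)=(\ac\,y,\ord y)\in k^\times\times\Z,
\]
where $\ac\,y$ is the residue of $y\varpi^{-\ord y}$.  We put
$\rv(0)=(0,\infty)$.

Let $P_F$ be the wild inertia group, and put $W^t=W_F/P_F$.  An
element $w\in W^t$ is specified by its action on $\bar k$ and by the
residues of the roots of unity $w(\varpi^{1/r})/\varpi^{1/r}$.  Hence
$W^t=(\varprojlim\mu_r(\bar k))\rtimes\Z$ is determined by $k$.

For $n\ge2$, put $e=n!$ and $d=e!$, and assume $p>e$.  Let $F_d/F$ be
unramified of degree $d$, with residue field $k_d$, and set
\[
E=F_d(\pi),\qquad \pi=\varpi^{1/e}.
\]
Then $E/F$ is Galois, and its group $\Gamma$ has order $de$, which is
prime to $p$.  It contains every extension of $F$ of degree at most
$n$.  Indeed, such an extension has the form
$F_j(\sqrt[r]{\epsilon\varpi})$, where $jr\le n$ and $\epsilon\in F_j$
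is a root of unity of order prime to $p$.  The quotient
$\sqrt[r]{\epsilon\varpi}/\pi^{e/r}$ generates an unramified extension
of degree at most $n$, so it lies in $F_d$.

Leading terms in $E$ are taken with respect to $\pi$.  They give an
exact sequence
\[
1\to U^1\to E^\times\xrightarrow{\ \rv\ }R\to1,\qquad
R=k_d^\times\times\Z,
\]
where $U^1$ is the pro-$p$ group of principal units.  The quotient
$\Gamma$ of $W^t$ and its action on $R$ are determined by $k$.

\subsection{Fixed choices and Galois cocycles}\label{sec:cocycle}

Let $\bG$ be the split pinned group over $\Z$ with root datum $\Psi$,
maximal torus $\bT$, and Weyl group $\Omega$.  Let $\nu$ be the degree
of $\bG_\scn\to\bG_{\mathrm{ad}}$.  From now on, $E$ is the extension
attached to
\[
n=2\nu\,|\Omega|\,|\Sigma|.
\]

Let $G$ have type $(\Psi,\Sigma)$, with Galois action $\rho_G$ on
$\Psi$ and quasi-split inner form $G^*$.  After conjugating the
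endoscopic datum, we may assume that $s\in\hat T$.  The split form
$\bH$ of $H$ then has maximal torus $\bT$ and Weyl group
$\Omega_H\subset\Omega$, and the Galois action $\rho_H$ on its based
root datum satisfies $\rho_H(\sigma)\in\Omega\rho_G(\sigma)$.  The
Galois group acts on the characters of any maximal torus of $G$, $G^*$
or $H$ through $\Omega\rtimes\Sigma$.  So all these tori split over
$E$.

The inner twist $G\to G^*$ can be defined over the splitting field of
one maximal torus of $G$.  Each value of its cocycle lifts to
$\bG_\scn$ over a further extension of degree at most $\nu$, and hence
over $E$.  Therefore $G^*(F)$, $G(F)$ and $H(F)$ are the fixed points
of $\Gamma$ in $\bG(E)$, $\bG(E)$ and $\bH(E)$ for the actions
\[
\sigma_*=\rho_G(\sigma)\sigma,\qquad
\op{Int}(u_\sigma)\sigma_*,\qquad \rho_H(\sigma)\sigma,
\]
for suitable $u_\sigma\in\bG_\scn(E)$.

\subsection{Endoscopic data}\label{sec:data}

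Choose a $z$-extension $H_1$ of $H$ that splits over $E$; its derived
group is simply connected.  Its based root datum and $\Gamma$-action
can be constructed from those of $H$ alone \cite[\S3]{MS}, and we fix
one such construction.  We write $\bH_1\supset\bT_1$ for the split
form, and again $\rho_H$ for the action.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item The group $\cH$ is the inverse image of a subgroup
  $\cH^t\subset\hat G\rtimes W^t$, which is a split extension of $W^t$
  by $\hat H$.
\item There is an $L$-embedding $\xi_1^t:\cH^t\to\hat H_1\rtimes W^t$
  that extends $\hat H\to\hat H_1$.  We call its pullback
  $(H_1,\xi_1)$ a {\rm tame} $z$-pair.
\item A function that has a match for this $z$-pair has a match for
  every $z$-pair.
\end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $w\in P_F$.  Then $\rho_G(w)=\rho_H(w)=1$.  An element of
  $\cH$ over $w$ that normalizes the standard Borel pair of $\hat H$
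  therefore centralizes $\hat T$, and lies in $\hat T\times w$.  Thus
  $1\times P_F\subset\cH$.  A Sylow $p$-subgroup of the tame Galois
  group is $\Z_p$, so $W_F\to W^t$ has a continuous homomorphic section
  $\iota$ \cite[I.3.3--3.4]{SeG}.  A splitting of $\cH$, composed with
  $\iota$, gives a splitting of $\cH^t$.

  (2) By (1), the pair $(\cH^t,s)$ defines an endoscopic datum over
  every local field with residue field $k$.  The assertion involves
  only $W^t$, so we may take $F$ of characteristic zero.  Then an
  $L$-embedding $\cH\to{}^LH_1$ exists by \cite[Lemma~2.2.A]{KS}.
  Precede it by $(g,w)\mapsto(g,\iota(w))$, and follow it by the
  projection to $\hat H_1\rtimes W^t$.

  (3) Let $(H_2,\xi_2)$ be another $z$-pair, and put
  $H_{12}=H_1\times_HH_2$.  Pullback along the surjection
  $H_{12}(F)\to H_j(F)$ identifies the matching problem for
  $(H_j,\xi_j)$ with the one for $H_{12}$ and the embedding
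  $\cH\to{}^LH_j\to{}^LH_{12}$.  The two embeddings agree on $\hat H$,
  so they differ by a cocycle with values in $Z(\hat H_{12})$.  This
  center is dual to the torus $H_{12}/H_{12,\mathrm{der}}$, so the
  cocycle defines a character of $H_{12}(F)$.  The embedding enters
  the transfer factor only through the term $\Delta_{\mathrm{III}_2}$
  recalled below, which is multiplied by this character.
  Multiplication by the character turns a match for one embedding into
  a match for the other.
\end{proof}

By the {\it dual data} we mean the based root data of $G$, $H$, $H_1$
with their $\Gamma$-actions, together with $s$, $\cH^t$ and $\xi_1^t$.
They make sense for every local field with residue field $k$.

\section{Langlands--Shelstad transfer factor on the group}
\label{sec:factor}

In this section we show that the transfer factor of a tame $z$-pair
can be read off from finitely many leading terms.  For unramified
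data, ideas of this kind appear in \cite{Ha,W2,CHL}.

\subsection{Duality for tori}

Let $F\subset L\subset E$, let $\Gamma_L=\op{Gal}(E/L)$, and let
$W_L^t$ be its inverse image in $W^t$.  Let $T$ be a torus over $L$
that splits over $E$, with cocharacter module $Y$.  We have a map
$\rv:T(E)=Y\otimes E^\times\to Y\otimes R$.  The next lemma is a tame
instance of Deligne's theory of close fields \cite{De}; compare
\cite{AV,BI}.

\begin{lem}\label{lem:pairing}
\begin{enumerate}
\item For a cocycle $\lambda:\Gamma_L\to T(E)$ and for $\kappa\in\hat
  T^{\Gamma_L}$, the Tate--Nakayama pairing
  $\langle\lambda,\kappa\rangle$ is determined by $k$, the
  $\Gamma_L$-module $Y$, $\kappa$, and $\rv\circ\lambda$.
\item For a continuous cocycle $\mathbf a:W_L^t\to\hat T$ and for
  $t\in T(L)$, the Langlands pairing $\langle\mathbf a,t\rangle$ is
  determined by $k$, the $\Gamma_L$-module $Y$, $\mathbf a$, and
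  $\rv(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
  Let $\overline W=W_{E/L}/U^1$.  This is the quotient of $W_L^t$ by
  the closed commutator subgroup of $W_E^t$.  We claim that the
  extension
  \begin{equation}\label{eqn:weil}
  1\to R\to\overline W\to\Gamma_L\to1
  \end{equation}
  is determined by $k$.  Only the reciprocity map $R\to\overline W$ is
  in question.  The maximal tame abelian extension of $E$ is
  $E^{\mathrm{unr}}(\pi^{1/(q^d-1)})$.  The symbol of $y\in E^\times$
  acts on $E^{\mathrm{unr}}$ as Frobenius to the power $\ord y$.  By
  the formula for the tame symbol \cite[XIV.3]{SeL}, it multiplies
  $\pi^{1/(q^d-1)}$ by the root of unity with residue $(-1)^{\ord
  y}(\ac\,y)^{-1}$.  This proves the claim.

  (1) Multiplication by $|\Gamma_L|$ is bijective on $Y\otimes U^1$,
  so this module has no Tate cohomology.  Thus $\rv$ identifies
  $H^1(\Gamma_L,T(E))$ with $H^1(\Gamma_L,Y\otimes R)$.  Under this
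  identification, the Tate--Nakayama isomorphism from $\hat
  H^{-1}(\Gamma_L,Y)$ is cup product with the class of
  \eqref{eqn:weil}.

  (2) The Langlands pairing is constructed from the restriction map in
  group homology,
  \[
  \op{res}:H_1(W_{E/L},Y)\to(Y\otimes E^\times)^{\Gamma_L}=T(L),
  \]
  which is an isomorphism: one evaluates $\mathbf a$ on
  $\op{res}^{-1}(t)$ \cite{La}.  Our cocycle factors through
  $\overline W$.  The image of $\op{res}^{-1}(t)$ in $H_1(\overline
  W,Y)$ restricts to $\rv(t)$.  So it is enough to show that
  restriction $H_1(\overline W,Y)\to Y\otimes R$ is injective.

  An element of the kernel lifts to some $y\in H_1(W_{E/L},Y)$,
  because $U^1$ acts trivially on $Y$.  Then $\op{res}(y)$ is an
  invariant element of $Y\otimes U^1$, so it is the norm of some $y_0\in
  Y\otimes U^1=H_1(U^1,Y)$.  That norm is $\op{res}(\op{cor}y_0)$.
  Hence $y=\op{cor}y_0$, whose image in $H_1(\overline W,Y)$ is zero.
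\end{proof}

The parameter of $\theta$ is obtained from $\xi_1$ by projection to
${}^LZ_1$.  So for a tame $z$-pair, $\theta(z)$ is determined by $k$,
the dual data, and $\rv(z)$.

\subsection{Auxiliary choices}

Let $\gamma_1\in H_1(F)$ be strongly $G$-regular and related to
$\gamma\in G(F)$.  The definition of the transfer factor begins with
an admissible embedding into $G^*$ of the centralizer of the image of
$\gamma_1$ in $H$.  All the tori split over $E$.  Hence there are
$t_1\in\bT_1(E)$, $x\in\bH_1(E)$ and $g,h\in\bG_\scn(E)$ such that
\begin{equation}\label{eqn:aux}
\gamma_1=xt_1x^{-1},\qquad g\gamma g^{-1}=hth^{-1}\in G^*(F),
\end{equation}
where the image $t\in\bT(E)$ of $t_1$ has trivial stabilizer in
$\Omega$.

Conversely, take any such solution of \eqref{eqn:aux}.  For each
$\sigma\in\Gamma$ there is a unique $\omega(\sigma)\in\Omega_H$ such
that $\sigma_T=\omega(\sigma)\rho_H(\sigma)\sigma$ fixes $t_1$.  On
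$\bT$ we write $\sigma_T=\omega_T(\sigma)\sigma_*$, with
$\omega_T(\sigma)\in\Omega$.  Since $t$ has trivial stabilizer,
$\sigma_T$ is the Galois action transported from each of the
centralizers.  So the pair is related, and
$\op{Int}(h)\op{Int}(x)^{-1}$ induces an admissible embedding.  We
write $T_1$, $T$, $T_\scn$ for $\bT_1$, $\bT$, $\bT_\scn$ with the
action $\sigma_T$.

Choose $a$-data, that is, elements $a_\alpha\in E^\times$ indexed by
the roots of $\bG$, with
\begin{equation}\label{eqn:a}
a_{-\alpha}=-a_\alpha,\qquad a_{\sigma_T\alpha}=\sigma(a_\alpha).
\end{equation}
We call $(t_1,x,g,h,(a_\alpha))$ an {\it auxiliary tuple} for
$(\gamma_1,\gamma)$.  Transported to $T_\scn$, the two cochains of
\cite[\S\S2.3, 3.4]{LS} are
\begin{align*}
\lambda(\sigma)&=\Big(\prod_{\alpha>0,\ \sigma_T^{-1}\alpha<0}
   \alpha^\vee(a_\alpha)\Big)\,\mathbf n(\omega_T(\sigma))\,
   \sigma_*(h)^{-1}h,\\
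v(\sigma)&=h^{-1}g\,u_\sigma\,\sigma_*(g)^{-1}h,
\end{align*}
where $\mathbf n:\Omega\to\bG_\scn(\Z)$ is the Tits section.  The {\it
leading data} of the auxiliary tuple are the elements $\omega(\sigma)$
and the leading terms of
\[
t_1,\quad a_\alpha,\quad \alpha(t)-1,\quad\lambda(\sigma),\quad v(\sigma).
\]

\subsection{The five terms}

\begin{theorem}\label{thm:factor}
  For a tame $z$-pair, the relative transfer factor
  $\Delta(\gamma_1,\gamma;\bar\gamma_1,\bar\gamma)$ is determined by
  $k$, the dual data, and the leading data of auxiliary tuples for
  $(\gamma_1,\gamma)$ and $(\bar\gamma_1,\bar\gamma)$.
\end{theorem}

\begin{proof}
  It remains to choose $\chi$-data.  Let $F_{\pm\alpha}\subset
  F_\alpha\subset E$ be the fields of definition of $\{\pm\alpha\}$
  and $\alpha$.  If they are equal, take $\chi_\alpha=1$.  Otherwise
  the quadratic character of $F_{\pm\alpha}^\times$ attached to
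  $F_\alpha$ is tame, because $p$ is odd, and it extends to a tame
  character $\chi_\alpha$ of $F_\alpha^\times$.  We do this for one
  root in each orbit and obtain the rest by conjugation.  Regard
  $\chi_\alpha$ as a character of $W^t_{F_\alpha}$.  Since restriction
  to $F_{\pm\alpha}^\times$ corresponds to the Verlagerung, the axioms
  for $\chi$-data refer only to $W^t$ and its action on the roots.
  Thus one choice serves for all fields with residue field $k$.

  The relative factor is the product of $\Delta_{\mathrm{III}_1}$ and
  of the ratios, for the two pairs, of the four other terms
  \cite[\S\S3.2--3.7]{LS}.  We examine each.

  The term $\Delta_{\mathrm I}$ is the Tate--Nakayama pairing of
  $\lambda$ with an element of the dual of $T_\scn$.  The term
  $\Delta_{\mathrm{III}_1}$ is the Tate--Nakayama pairing of the
  cocycle $(v^{-1},\bar v)$ in $(T_\scn\times\bar T_\scn)/Z(G_\scn)$
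  with an element of the dual of that torus.  Both dual elements are
  constructed from $s$ and the actions on the root data.
  Lemma~\ref{lem:pairing}(1) applies to both terms.

  The term $\Delta_{\mathrm{II}}$ is the product of
  $\chi_\alpha\big((\alpha(t)-1)/a_\alpha\big)$ over the orbits of
  roots outside $H$.  Lemma~\ref{lem:pairing}(2) applies, with the
  torus $\mathbb G_m$ over $F_\alpha$.

  The term $\Delta_{\mathrm{III}_2}$ is $\langle\mathbf a,t_1\rangle$.
  Here $\mathbf a:W_F\to\hat T_1$ compares, by means of $\xi_1$, the
  embeddings ${}^LT\to\cH\subset{}^LG$ and ${}^LT_1\to{}^LH_1$ attached
  to the $\chi$-data.  The formulas for these embeddings
  \cite[\S\S2.5--2.6]{LS} involve only the pinned dual groups, the
  action on the roots, coset representatives in the Weil group, and
  the characters $\chi_\alpha$.  All of these come from $W^t$.  So
  $\mathbf a$ is inflated from a cocycle on $W^t$ that is determined
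  by our data, and Lemma~\ref{lem:pairing}(2) applies.

  Finally, $\Delta_{\mathrm{IV}}$ is the product of
  $|\alpha(t)-1|^{1/2}$ over the roots outside $H$.
\end{proof}

\section{Transfer principles}\label{sec:tp}

A {\it formula} is a first-order formula in the Denef--Pas language.
Its three sorts are the valued field, the residue field and the value
group, and they are linked by $\ac$ and $\ord$.  In this section $x,y$
denote tuples of valued field variables, and $\zeta,\eta$ denote tuples
of variables of the other two sorts.  We use \cite[Theorem~4.1]{Pas}
in the following form, which results from the case of residual
characteristic zero by compactness.

\begin{theorem}[Pas]\label{thm:pas}
  For each formula $\phi(x,\zeta)$ there is a finite family $P$ of
  polynomials in $\Z[x]$ such that, for local fields with $p$
  sufficiently large, the truth of $\phi(x,\zeta)$ is determined by
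  $k$, $\zeta$ and $\rv P(x)$.
\end{theorem}

It follows that, for large $p$, the finite sets among the sets
$\{y:\phi(x,y,\zeta)\}$ have cardinality bounded in terms of $\phi$.
By projection it suffices to see this when $y$ is a single variable.
In that case $\rv P(x,y)$ is locally constant in $y$ away from the
roots of the nonzero members of $P(x,\cdot)$, so each point of a
finite set is such a root.

\subsection{Transfer of volumes}

The following lemma is a weak form of results of Pas \cite{Pas} and of
Cluckers and Loeser \cite{CL}.  It has a direct proof by a valued
field analogue of Thom's lemma.  The use of successive derivatives
goes back to Cohen \cite{Co}.  The ring of integers is given volume
$1$.

\begin{lem}\label{lem:vol}
  For each formula $\phi(x,y,\zeta)$ there is a finite family $Q$ in
  $\Z[x]$ such that, for $p$ sufficiently large,
  \[
  \vol\{y\in F^r:\phi(x,y,\zeta)\}\in[0,\infty]
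  \]
  is determined by $k$, $\zeta$ and $\rv Q(x)$.
\end{lem}

\begin{proof}
  The case $r=0$ is Theorem~\ref{thm:pas}.  Let $r=1$.  By that
  theorem, our set is a disjoint union of sets
  \[
  B_\eta(x)=\{y\in F:\rv P(x,y)=\eta\},
  \]
  where $\eta$ runs over a countable set determined by $k$ and
  $\zeta$.  We may assume that $P$ is closed under $\partial/\partial
  y$ and that $p$ exceeds the degrees of its members.  By the same
  theorem, whether $B_\eta(x)$ is empty is determined by $k$, $\eta$
  and some $\rv Q(x)$.  It remains to show that the volume of a
  nonempty $B_\eta(x)$ is determined by $q$ and $\eta$.

  Let $y_0\in B_\eta(x)$.  Let $A\in F[y]$ be a nonzero member of
  $P(x,\cdot)$, of degree $D$, and put $b_j=A^{(j)}(y_0)$.  The leading
  terms of the $b_j$, and hence $D$, can be read from $\eta$.  We
  claim that for $t\ne0$, the conditions
  \[
  \rv A^{(j)}(y_0+t)=\rv b_j\qquad(0\le j<D)
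  \]
  are together equivalent to the conditions
  \[
  |b_{j+1}t|<|b_j|\qquad(0\le j<D).
  \]
  Suppose that the inequalities hold for all indices greater than
  $j$.  Then $b_{j+1}\ne0$, and the first term dominates in
  \[
  A^{(j)}(y_0+t)-b_j=\sum_{l\ge1}b_{j+l}\,t^l/l!.
  \]
  So this difference is nonzero, of absolute value $|b_{j+1}t|$, and
  the $j$th equality is equivalent to the $j$th inequality.  The claim
  follows by descending induction.  Thus $B_\eta(x)$ is a point, a
  ball, or $F$, with radius determined by $q$ and $\eta$.

  For $r>1$, write $y=(\bar y,y_r)$.  By the case $r=1$, the volume in
  the variable $y_r$ has the form $V(k,\zeta,\rv Q_1(x,\bar y))$.  By
  Tonelli's theorem the total volume is
  \[
  \sum_\eta V(k,\zeta,\eta)\,\vol\{\bar y:\rv Q_1(x,\bar y)=\eta\},
  \]
  and we conclude by induction on $r$.
\end{proof}

\subsection{Transfer of tuples}\label{sec:twins}

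We now give a sequential form of the back-and-forth method of Ax and
Kochen \cite{AK}.  Let $F_i$ and $F_i'$, for $i=1,2,\ldots$, be local
fields with a common residue field $k_i$, and suppose that
$p_i\to\infty$.  We drop $i$ from the notation, with the following
convention: {\it every object is a sequence indexed by $i$, the length
of a tuple does not depend on $i$, and each assertion is made for all
sufficiently large $i$.}

Tuples $x$ in $F$ and $x'$ in $F'$ are {\it twins} if
\[
\rv A(x)=\rv A(x')
\]
for each polynomial $A$ with integer coefficients.  The index from
which this holds may depend on $A$.  For example, $\varpi$ and
$\varpi'$ are twins, because the term of lowest degree in $A$ gives
the leading term.

\begin{lem}\label{lem:copy}
  Let $x$ and $x'$ be twins, and let $\phi$ be a formula.
  \begin{enumerate}
  \item For all $\zeta$ simultaneously, $\phi(x,\zeta)$ holds in $F$ if
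    and only if $\phi(x',\zeta)$ holds in $F'$.
  \item For all $\zeta$ simultaneously, the sets
    $\{y:\phi(x,y,\zeta)\}$ and $\{y':\phi(x',y',\zeta)\}$ have the
    same volume.
  \item For each tuple $y$ in $F$, there is a tuple $y'$ in $F'$ such
    that $(x,y)$ and $(x',y')$ are twins.  The same holds with the
    fields exchanged.
  \end{enumerate}
\end{lem}

\begin{proof}
  Parts (1) and (2) follow from Theorem~\ref{thm:pas} and
  Lemma~\ref{lem:vol}, which involve only finitely many polynomials.
  For (3), enumerate $\Z[x,y]$ as $A_1,A_2,\ldots$.  Apply (1) to the
  formula
  \[
  \exists y\ \bigwedge_{j\le r}\ \rv A_j(x,y)=\zeta_j.
  \]
  We obtain an index $i_r$ such that, for $i\ge i_r$, some $y_i'$ gives
  the required leading terms for $A_1,\ldots,A_r$.  We may assume
  $i_1<i_2<\cdots$.  Use such a $y_i'$ for $i_r\le i<i_{r+1}$.
\end{proof}

We keep a running pair of twins, starting from $\varpi$ and $\varpi'$.
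To {\it copy} a tuple is to add it to the pair by part (3).  A prime
marks the member that lies in $F'$.  Formulas may use as parameters
anything already copied.

Elements of $E$ are copied through their coordinates, as in
\cite{CHL}.  Choose a generator $\bar\beta$ of $k_d/k$ and a monic
integral lift $\Pi$ of its minimal polynomial.  Copy the coefficients
of $\Pi$.  Then $\Pi'$ lifts the same polynomial.  Let $\beta\in E$
and $\beta'\in E'$ be the roots of $\Pi$ and $\Pi'$ with residue
$\bar\beta$.  We use the basis $\beta^a\pi^b$ of $E$, with $0\le a<d$
and $0\le b<e$, and the corresponding basis of $E'$.  Multiplication
is given on both sides by the same integer polynomials in the
coordinates and the parameters.  The order of $\sum
y_{ab}\beta^a\pi^b$ is $\min(e\ord y_{ab}+b)$.  Its angular component
is $\sum(\ac\,y_{ab})\bar\beta^a$, summed over the terms that attain
the minimum.  So leading terms in $E$ are described by a formula and
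are preserved by copying.

Next copy $\sigma(\beta)$ and $\sigma(\pi)$ for all $\sigma\in\Gamma$.
The copies are roots of $\Pi'$ and $X^e-\varpi'$.  Such roots are
distinguished by their leading terms, so the copies are
$\sigma(\beta')$ and $\sigma(\pi')$.  Consequently
Lemma~\ref{lem:copy} applies to formulas that mention elements of $E$,
their Galois conjugates, and their leading terms.

\subsection{Transfer of orbital integrals}\label{sec:groups}

Suppose that we are given over $F$ a group $G$ of type
$(\Psi,\Sigma)$, an endoscopic datum, and a tame $z$-pair.  After
passing to a subsequence, we may assume that $\Gamma$, $\bH$, $\bH_1$,
$\rho_G$ and $\rho_H$ do not depend on $i$.  The rest of the dual data
may vary with $i$.

Copy the elements $u_\sigma$.  The copies again give a cocycle in the
adjoint group, so they define a group $G'$ over $F'$.  The dual data,
unchanged, give an endoscopic datum for $G'$ and a tame $z$-pair, with
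groups $H'$ and $H_1'$ and character $\theta'$.

For $J=G,H,H_1$, fix a closed embedding over $\Z$ of the split form
$\bJ$ in a special linear group.  Then $J(F)$ and $\op{Lie}J(F)$ are
sets of matrices over $E$ defined by formulas, and the same formulas
define $J'(F')$ and $\op{Lie}J'(F')$.  A basis of the Lie algebra of a
group gives a Haar measure, through the invariant form of top degree
that has value $1$ on the basis.

\begin{theorem}\label{thm:orbital}
  Let $J$ be $G$ or $H_1$.  Let $\delta\in J(F)$ be strongly regular
  semisimple, with centralizer $T$.  Fix measures by bases of
  $\op{Lie}J(F)$ and $\op{Lie}T(F)$.  Let $S_\zeta\subset J(F)$ be a
  family of sets defined by a formula with parameters.  Copy $\delta$,
  the bases, and the parameters.  Then, for all $\zeta$
  simultaneously,
  \[
  O(\delta,1_{S_\zeta})=O(\delta',1_{S'_\zeta}).
  \]
\end{theorem}

\begin{proof}
  An element is strongly regular semisimple exactly when it is
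  conjugate over $E$ to a point of the standard torus with trivial
  Weyl stabilizer.  So $\delta'$ has this property, and the copied
  bases are bases, by Lemma~\ref{lem:copy}(1).  Complete the basis of
  $\op{Lie}T(F)$ to one of $\op{Lie}J(F)$ by vectors $X_1,\ldots,X_r$,
  and copy them.  We may use this basis for $J$, since the change
  multiplies both sides by the same power of $q$.

  Let $C\cong J(F)/T(F)$ be the conjugacy class of $\delta$.  Through
  the coordinates of the matrix entries, it is a submanifold of some
  $F^M$.  The quotient measure comes from the $r$-form whose value at
  $g\delta g^{-1}$ on the tangent vectors
  \[
  g(X_j\delta-\delta X_j)g^{-1},\qquad j=1,\ldots,r,
  \]
  is $1$.  For each set $I$ of $r$ coordinates, let $\op{pr}_I$ be the
  projection to $F^r$, and let $D_I$ be the determinant of the
  projected vectors.  This is a function on $C$, because $T$ acts on
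  $\op{Lie}J/\op{Lie}T$ with determinant $1$.  Order the sets $I$.
  Let $C_{I,a}$ be the part of $C$ where $I$ is the first set with
  $D_I\ne0$, and where $\ord D_I=a$.  The change of variables formula
  gives
  \[
  O(\delta,1_{S_\zeta})=\sum_I\sum_{a\in\Z}q^a\sum_{b\ge1}
  \vol\{w\in F^r:\#(S_\zeta\cap C_{I,a}\cap\op{pr}_I^{-1}(w))\ge b\}.
  \]
  The sets being counted are finite, because $\op{pr}_I$ is \'etale on
  the geometric conjugacy class at their points.  By the remark after
  Theorem~\ref{thm:pas}, their cardinalities have a bound independent
  of $i$, $w$, $a$ and $\zeta$, on both sides.  So only finitely many
  pairs $(I,b)$ occur.  For each of them, apply
  Lemma~\ref{lem:copy}(2) with the parameters $(a,\zeta)$.
\end{proof}

\section{Endoscopic matching of smooth functions}

For $J=G,H,H_1$, choose finitely many generators of the ring of
conjugation invariant functions on $\bJ$ over $\Z$.  This ring is also
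the ring of Weyl invariant functions on the maximal torus.  The
generators give a map $\ch_J$ from $J(F)$ to an affine space over $E$.
Let $\mathfrak c$ be the target of $\ch_H$, and let
$\ch:H_1(F)\to H(F)\to\mathfrak c$ be the composite.

\subsection{Germs}

In this subsection the field is fixed.  Two functions on the strongly
$G$-regular set of $H_1(F)$ have the same {\it germ} at $c\in\mathfrak
c$ if they agree over a neighborhood of $c$.  A {\it stable germ} is
the germ of $SO(\cdot,f_1)$ for some $f_1\in
C_c^\infty(H_1(F),\theta)$.  The first part of the next lemma is the
usual partition of unity; compare \cite[\S2.2]{LSd}.  The second part
is an instance of Bernstein's localization principle \cite{Be}.

\begin{lem}\label{lem:germ}
\begin{enumerate}
\item If the germ of $\Phi(\cdot,f)$ is stable at every
  $c\in\mathfrak c$, then $f$ has a match.
\item If $\ch_H^{-1}(c)$ consists of at most $N$ conjugacy classes of
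  $H(F)$, then the space of stable germs at $c$ has dimension at most
  $N$.
\end{enumerate}
\end{lem}

\begin{proof}
  (1) The map $\ch_G$ is bounded on the support of $f$, and $\Z[\bT]$
  is integral over $\Z[\bT]^\Omega$.  Hence $\Phi(\cdot,f)$ vanishes
  outside the inverse image of a compact ball in $\mathfrak c$.
  Partition the ball into finitely many compact open sets $V_j$, over
  each of which $\Phi(\cdot,f)$ agrees with some $SO(\cdot,f_j)$.  The
  function $1_{V_j}\circ\ch$ is locally constant, invariant under
  $Z_1(F)$, and constant on stable classes.  So
  $\sum_j(1_{V_j}\circ\ch)f_j$ is a match.

  (2) Every member of $C_c^\infty(H_1(F),\theta)$ has the form
  \[
  \psi^\theta(x)=\int_{Z_1(F)}\theta(z)^{-1}\psi(zx)\,dz,\qquad
  \psi\in C_c^\infty(H_1(F)).
  \]
  Put $X=\ch^{-1}(c)$.  If $\psi$ vanishes on $X$, then the compact set
  $\ch(\op{supp}\psi)$ misses $c$, and $SO(\cdot,\psi^\theta)$ has germ
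  zero.  So the space of stable germs is a quotient of
  $C_c^\infty(X)$.  A linear form on it is a distribution on $X$ that
  is invariant under conjugation and transforms by a fixed character
  of $Z_1(F)$.

  Since $H_1(F)\to H(F)$ is onto, the group $H_1(F)\times Z_1(F)$ has
  at most $N$ orbits on $X$.  When a $\sigma$-compact totally
  disconnected locally compact group acts on such a space with
  finitely many orbits, one orbit is open.  On that orbit, the
  distributions that transform by a given character form a space of
  dimension at most one.  A distribution that vanishes on it is a
  distribution on the closed complement.  For these facts see
  \cite[\S1]{BZ}.  The bound follows by induction on the number of
  orbits.
\end{proof}

We also need a spanning set of test functions.  For $l\ge1$, let $K_l$
be the group of matrices congruent to $1$ modulo $\pi^l$, in $G(F)$ or
in $H_1(F)$ according to context.  Elements of $Z_1(F)\cap K_l$ have
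trivial leading term.  For a tame $z$-pair they therefore lie in the
kernel of $\theta$.  For $x\in H_1(F)$, we may thus define a function
$f_{x,l}$ that equals $\theta(z)$ on $zxK_l$, for $z\in Z_1(F)$, and
vanishes elsewhere.  These functions span $C_c^\infty(H_1(F),\theta)$.
If $Z_\zeta$ is the set of elements of $Z_1(F)$ with leading term
$\zeta$, then
\begin{equation}\label{eqn:basic}
f_{x,l}=\sum_\zeta\theta(Z_\zeta)\,1_{Z_\zeta xK_l}.
\end{equation}
The sum runs over the nonempty $Z_\zeta$, and its terms have disjoint
supports.

\subsection{Finiteness}

We return to the sequences of Section~\ref{sec:groups}.  The theorem
of Borel and Serre that we need is the following
\cite[III.4.4]{SeG}.  Over a perfect field with finitely many
extensions of each degree, the rational points of a homogeneous space
of a linear algebraic group form finitely many rational orbits.

\begin{lem}\label{lem:finite}
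  There is an integer $N$, independent of $i$, such that for
  $J=G,H,H_1$ each fiber of $\ch_J$ contains at most $N$ conjugacy
  classes of $J(F)$.  The same holds over $F'$.
\end{lem}

\begin{proof}
  Otherwise, along a subsequence, there are fibers whose numbers of
  classes tend to infinity.  Take a nonprincipal ultraproduct along
  this subsequence.  We obtain a field $F_\infty$ of characteristic
  zero, a form $J_\infty$ of $\bJ$ over it, and a fiber of the adjoint
  quotient that contains infinitely many classes of
  $J_\infty(F_\infty)$.

  By Section~\ref{sec:ext}, for each $n$ all polynomials of degree at
  most $n$ over $F$ split in one extension whose degree depends only on
  $n$.  The same is then true of $F_\infty$, which therefore has
  finitely many extensions of each degree.  A fiber of the adjoint
  quotient is a finite union of geometric classes \cite{St}.  By the
  theorem of Borel and Serre, each contains finitely many rational
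  classes.  This is a contradiction.
\end{proof}

\subsection{Back and forth}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that no $m$ exists.  Then there is a sequence of fields $F$
  with $p\to\infty$, with groups $G$ of type $(\Psi,\Sigma)$,
  endoscopic data, $z$-pairs, and functions $f$ that have no match.
  By Lemma~\ref{lem:tame} we may take the $z$-pairs to be tame.  Let
  $F'$ be the unramified extension of $\Q_p$ with residue field $k$.
  Form $G'$, $H'$, $H_1'$ as in Section~\ref{sec:groups}, and take $N$
  from Lemma~\ref{lem:finite}.

  By linearity we may assume that $f=1_{yK_l}$, with $y\in G(F)$.
  Since $\Phi(\cdot,f)\ne0$, there is a related pair
  $(\bar\gamma_1,\bar\gamma)$.  Normalize $\Delta$ to be $1$ on it, and
  choose an auxiliary tuple for it.  Fix Haar measures on $G(F)$,
  $H_1(F)$ and $Z_1(F)$ by bases of the Lie algebras.  By
  Lemma~\ref{lem:germ}(1), there is a point $c$ at which the germ of
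  $\Phi(\cdot,f)$ is not stable.

  \smallskip\noindent{\it First move.}
  Copy $y$, $c$, the bases, and the pair $(\bar\gamma_1,\bar\gamma)$
  with its auxiliary tuple.  Copying preserves \eqref{eqn:aux},
  \eqref{eqn:a}, the Weyl stabilizer of $t$, and the leading data.  So
  the copy of a related pair with an auxiliary tuple is again such an
  object, with the same leading data.  We use the copies to normalize
  the measures and the transfer factor over $F'$.

  Put $f'=1_{y'K'_l}$.  By Theorem~\ref{thm:zero}, it has a match.  By
  Lemma~\ref{lem:germ}(2), the stable germs at $c'$ are spanned by the
  germs that come from $N$ of the functions \eqref{eqn:basic}.  Hence
  there are points $x'_j\in H'_1(F')$, positive integers $l_j$ and $b$,
  and numbers $\mu_j\in\C$ such that
  \begin{equation}\label{eqn:good}
  \Phi(\gamma_1',f')=\sum_{j=1}^N\mu_j\,SO(\gamma_1',f_{x_j',l_j})
  \end{equation}
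  for all strongly $G'$-regular $\gamma_1'$ with
  $\ch(\gamma_1')\equiv c'\bmod\pi'^{\,b}$.  The numbers $l_j$, $b$ and
  $\mu_j$ may depend on $i$ in any way.

  \smallskip\noindent{\it Second move.}
  Copy $x_1',\ldots,x_N'$ back to points $x_j\in H_1(F)$.  By the
  choice of $c$, there is a strongly $G$-regular $\gamma_1\in H_1(F)$
  with $\ch(\gamma_1)\equiv c\bmod\pi^b$ and
  \begin{equation}\label{eqn:bad}
  \Phi(\gamma_1,f)\ne\sum_{j=1}^N\mu_j\,SO(\gamma_1,f_{x_j,l_j}).
  \end{equation}

  \smallskip\noindent{\it Third move.}
  Choose representatives $\gamma$ of the classes in $G(F)$ related to
  $\gamma_1$, each with an auxiliary tuple.  Choose representatives
  $\delta$ of the classes in the stable class of $\gamma_1$, each with
  an element of $\bH_1(E)$ that conjugates $\gamma_1$ to it.  Each list
  has at most $N$ members, and the first may be empty.  After passing
  to a subsequence, their lengths do not depend on $i$.  Extend the
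  basis of $\op{Lie}Z_1(F)$ to a basis for the centralizer of
  $\gamma_1$.  Transport it to the centralizers of the $\delta$ and,
  modulo $\op{Lie}Z_1$, to those of the $\gamma$.  This gives the
  compatible measures used in \eqref{eqn:bad}.  Copy $\gamma_1$ and
  all of these choices.

  Every maximal torus splits over $E$, or over $E'$.  So strong
  $G$-regularity, relatedness and stable conjugacy are expressed by
  formulas, as is rational conjugacy.  By Lemma~\ref{lem:copy}(1),
  $\gamma_1'$ is strongly $G'$-regular and satisfies
  $\ch(\gamma_1')\equiv c'\bmod\pi'^{\,b}$.  By the same lemma, the
  copied lists are complete lists of representatives without
  repetition, and the copied bases give compatible measures.

  Theorem~\ref{thm:factor} gives
  $\Delta(\gamma_1,\gamma)=\Delta(\gamma_1',\gamma')$ for each
  $\gamma$.  Theorem~\ref{thm:orbital} gives
  $O(\gamma,f)=O(\gamma',f')$.  Applied to the sets $Z_\zeta
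  x_jK_{l_j}$, for all $\zeta$ simultaneously, it also gives
  \[
  O(\delta,f_{x_j,l_j})=O(\delta',f_{x_j',l_j}).
  \]
  Here we use \eqref{eqn:basic} and the equality
  $\theta(Z_\zeta)=\theta'(Z'_\zeta)$ from Lemma~\ref{lem:pairing}(2).
  The integers $l$ and $l_j$ enter the formulas as value group
  parameters, so their size plays no part.  Each side of
  \eqref{eqn:bad} is therefore equal to the corresponding side of
  \eqref{eqn:good}.  This contradiction proves the theorem.
\end{proof}

\section{Open problems}

The proof gives no value for $m$.  Sections~\ref{sec:review}
and~\ref{sec:factor} require only the explicit inequality $p>e$.  The
other restrictions come from Theorem~\ref{thm:pas} and
Lemma~\ref{lem:finite}.  It is natural to ask whether the three moves
can be carried out for fixed $p$ in the families of close fields of
\cite{BI}.  For this, one would need bounds on the integers $l_j$ and
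$b$ and on the points $x_j'$ in \eqref{eqn:good} that are uniform in
the family.

\end{document}
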